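\documentclass[12pt, a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{microtype}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\mpw}{mpw}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand*{\qed}{\hbox{}\hfill$\Box$}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.}}{\qed\medskip}

\begin{document}

\begin{center}
  {\LARGE Path-width, cycle matroids and surface duality}
  \vspace{1.5\baselineskip}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\medskip

\noindent\textbf{Abstract}

On a fixed surface, duality changes tree-width by at most an additive
constant.  For path-width, the known bounds need strong hypotheses such
as polyhedrality.  We prove that $\pw(\Gamma^*)\leq 6(\pw(\Gamma)+k)+4$
for every 2-cell embedding $\Gamma$ in a surface of Euler genus $k$
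whose dual is 2-connected.  This follows from a theorem on abstract
graphs: the path-width of a 2-connected graph is linear in the
path-width of its cycle matroid.  We also answer the question that
closes Mazoit's paper on tree-width duality.  On every surface, the
sphere included, there is an embedding for which no p-tree is optimal
for both the embedding and its dual, and we determine the largest
possible loss exactly.\bigskip

\hrule

\section{Introduction}
\label{sec:intro}

Robertson and Seymour~\cite{RS84} stated without proof that the
tree-widths of a plane graph and of its dual differ by at most one.
After proofs of the planar case~\cite{Lap96, BMT03},
Mazoit~\cite{Maz12} showed that on a surface $\Sigma$ of Euler genus
$k_\Sigma$ they differ by at most $k_\Sigma+1$, and that this is tight.
Kontogeorgiou et al.~\cite{KLPSZ23} then proved the corresponding
theorem for branch-width.

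Path-width is less well understood.  Some connectivity is needed, since
trees have unbounded path-width and their duals have a single vertex.
Bodlaender and Fomin~\cite{BF02} conjectured an additive bound for
2-connected plane graphs.  Coudert, Huc and Sereni~\cite{CHS07} refuted
this with outerplanar graphs of path-width $2p+1$ whose duals have
path-width $p+1$, and they asked whether 2 is the right factor for all
2-connected plane graphs.  Fomin and Thilikos~\cite{FT07} obtained the
factor 6 for polyhedral embeddings.  Amini, Huc and
P\'erennes~\cite{AHP09} proved $\pw(\Gamma^*)\leq 3\pw(\Gamma)+2$ for
3-connected plane graphs, and Yokoi~\cite{Yok26} recently extended the
factor 3 to polyhedral embeddings on all surfaces.  The proofs of these
last two results use spanning trees of small degree, which 2-connected
graphs need not have.  In the plane, Biedl's triangulation
theorem~\cite{Bie15} can be combined with~\cite{AHP09} to give a linear
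bound for a suitably chosen embedding.  We prove a bound that holds for
every embedding on every surface:

\begin{theorem}\label{thm:dual}
  Let $\Gamma$ be a 2-cell embedding of a graph on a surface $\Sigma$.
  If $\Gamma^*$ is 2-connected, then
  \[\pw(\Gamma^*)\leq 6\bigl(\pw(\Gamma)+k_\Sigma\bigr)+4.\]
  If $\Gamma^*$ is 3-connected, then
  $\pw(\Gamma^*)\leq 3\bigl(\pw(\Gamma)+k_\Sigma\bigr)$.
\end{theorem}

The first inequality is the main point.  The second has the same factor
as~\cite{AHP09, Yok26} but does not assume polyhedrality.  We do not
reach the factor 2, and the question of Coudert, Huc and Sereni remains
open.

As in~\cite{KLPSZ23}, we pass through the cycle matroid.  For
branch-width, this route rests on the theorem of Hicks and
McMurray~\cite{HM07} and of Mazoit and Thomass\'e~\cite{MT07} that a
2-connected graph and its cycle matroid have the same branch-width.  We
prove an analogue for path-width.  Let $\mpw(H)$ denote the path-width
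of the cycle matroid of $H$; it is at most $\pw(H)$~\cite{Kas08}.

\begin{theorem}\label{thm:matroid}
  Every 2-connected graph $H$ satisfies $\pw(H)\leq 6\mpw(H)+4$.  Every
  3-connected graph $H$ satisfies $\pw(H)\leq 3\mpw(H)$.
\end{theorem}

The examples of~\cite{CHS07} show that 6 cannot be replaced by a number
less than 2.  That $\pw(H)$ is bounded by some function of $\mpw(H)$
can be deduced from the excluded minor theorem of Dang and
Thomas~\cite{DT17} and Huynh et al.~\cite{HJMW18}, but that argument
does not give a linear bound.

Our last result concerns tree-width.  Mazoit's proof uses special
decompositions, called p-trees, each of which decomposes both $\Gamma$
and $\Gamma^*$.  He asked whether there always is a p-tree that is
optimal for both, and noted that this was open even in the plane.  The
answer is no.

\begin{theorem}\label{thm:ptree}
  On every surface $\Sigma$ there is a 2-cell embedding $\Gamma$ of a
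  graph such that $\tw(\Gamma)=\tw(\Gamma^*)$ and every p-tree $T$ of
  $\Gamma$ satisfies
  \[\tw(T)+\tw(T^*)\geq \tw(\Gamma)+\tw(\Gamma^*)+k_\Sigma+1.\]
\end{theorem}

The term $k_\Sigma+1$ is the largest possible on each surface.

Section~\ref{sec:prelim} fixes the notation.  We prove
Theorems~\ref{thm:dual} and~\ref{thm:matroid} in
Section~\ref{sec:upper}, and we construct the embeddings of
Theorem~\ref{thm:ptree} in Section~\ref{sec:examples}.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and may have loops and parallel edges.  A graph is
\emph{$c$-connected} if its underlying simple graph is.  It is
\emph{2-edge-connected} if it is connected and has no bridge; a single
vertex qualifies.  A \emph{prefix} of a linear order is an initial
segment.

Let $H$ be a graph.  For $X\subseteq V_H$, let $\partial X$ be the set
of edges with exactly one end in $X$, and let $d(X)=|\partial X|$.  For
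$A\subseteq E_H$, the \emph{border} $\delta(A)$ is the set of vertices
incident both with $A$ and with $E_H\setminus A$.

The \emph{cut-width} $\cw(H)$ is the minimum, over all linear orders of
$V_H$, of the largest value of $d$ on a prefix.  Reversing an order does
not change this value.  We have $\pw(H)\leq\cw(H)$: give each vertex
$v$ the bag formed by $v$ and the earlier vertices that have a
neighbour no earlier than $v$.  Path-width does not increase under
taking minors.

We view edge sets as vectors over $\mathrm{GF}(2)$.  Let $Z(H)$ be the
cycle space of $H$, and let $Z_H(A)$ be the subspace of its elements
contained in $A$.  The connectivity function of the cycle matroid is
\[\mu_H(A)=\dim Z(H)-\dim Z_H(A)-\dim Z_H(E_H\setminus A),\]
and $\mpw(H)$ is the minimum, over all linear orders of $E_H$, of the
largest value of $\mu_H$ on a prefix.  Deleting edges does not increase
$\mpw$.

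We need a version of this for orders of the vertices.  For
$F\subseteq E_H$, put
\[\rho_H(F)=\dim\{Z\cap F\;;\;Z\in Z(H)\}.\]
This is the dimension of the cycle space of the graph obtained from $H$
by contracting all the edges outside $F$.  For $X\subseteq V_H$, put
\begin{equation}\label{eq:lambda}
  \lambda_H(X)=\rho_H(\partial X)
  =\dim Z(H)-\dim Z(H[X])-\dim Z(H-X).
\end{equation}
The second equality holds because the kernel of
$Z\mapsto Z\cap\partial X$ is $Z(H[X])\oplus Z(H-X)$.  The \emph{cyclic
  width} $\zeta(H)$ is the minimum, over all linear orders of $V_H$, of
the largest value of $\lambda_H$ on a prefix.

\medskip

Now let $\Gamma$ be a 2-cell embedding of a graph, with at least one
edge, on a surface $\Sigma$.  Euler's formula reads
$|V_\Gamma|-|E_\Gamma|+|V_{\Gamma^*}|=2-k_\Sigma$.  We identify each
edge with its dual.  The \emph{radial embedding} $\Pi$ is the bipartite
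quadrangulation of $\Sigma$ whose black vertices are the vertices of
$\Gamma$, whose white vertices are those of $\Gamma^*$, and whose faces
correspond to the edges.  Conversely, the black diagonals and the white
diagonals of a bipartite quadrangulation form a pair of dual 2-cell
embeddings.

We recall some notions from~\cite{Maz12}.  A set of edges of $\Gamma$
is \emph{$\Pi$-connected} if the corresponding faces induce a connected
subgraph of the dual of $\Pi$.  A \emph{partitioning tree} $T$ has one
leaf for each edge of $\Gamma$.  The bag of a leaf consists of the ends
of its edge.  An internal node partitions $E_\Gamma$, and its bag
consists of the vertices incident with at least two parts.  This is a
tree-decomposition of $\Gamma$, of width $\tw(T)$.  The same tree gives
a tree-decomposition $T^*$ of $\Gamma^*$.

The \emph{p-trees} are partitioning trees that satisfy connectivity
conditions depending only on $\Pi$, so $T$ is a p-tree exactly when
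$T^*$ is.  We need these conditions only when every face of $\Pi$ is
bounded by a cycle.  No edge is then troublesome in the sense
of~\cite{Maz12}, and the conditions are:
\begin{enumerate}[i.]
\item every internal node of $T$ has degree 3;
\item both sides of every edge of $T$ are $\Pi$-connected.
\end{enumerate}
For graphs, Mazoit's results are as follows.

\begin{theorem}[\cite{Maz12}]\label{thm:mazoit}
  Some p-tree $T$ of $\Gamma$ has $\tw(T)=\tw(\Gamma)$.  Every p-tree
  $T$ of $\Gamma$ has $\tw(T^*)\leq\tw(T)+k_\Sigma+1$.
\end{theorem}

Applying this to whichever of $\Gamma$ and $\Gamma^*$ has the smaller
tree-width gives a p-tree with
$\tw(T)+\tw(T^*)\leq\tw(\Gamma)+\tw(\Gamma^*)+k_\Sigma+1$.  Thus
Theorem~\ref{thm:ptree} is best possible.

\section{The upper bound}
\label{sec:upper}

\subsection{A sketch of the proof}

The function $\mu$ behaves well under duality, so the work lies in
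Theorem~\ref{thm:matroid}.  By splitting vertices, we reduce it to
comparing $\cw$ with $\zeta$.  In a 3-edge-connected graph, every cut
has at most three edges per independent cycle crossing it, and the
given order can be kept.  This fails when there are 2-edge-cuts.  Every
order of a cycle has $\lambda\leq1$ on all prefixes, although its cuts
can be arbitrarily large.

We therefore reorder the graph.  Each maximal part that is attached by
two edges and avoids the first and the last vertex is ordered
recursively.  It is then inserted as an interval at the moment when its
own contribution to $\lambda$ is largest.  At that moment, its cycles
are independent of the cycles that pay for the rest of the cut, so the
two bounds add up with no loss.

\subsection{Cycle matroids and duality}

\begin{lemma}\label{lem:dual}
  If $\Gamma$ is a 2-cell embedding of a graph on $\Sigma$, then
  $\mpw(\Gamma^*)\leq\pw(\Gamma)+k_\Sigma$.
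\end{lemma}
\begin{proof}
  Take an optimal path-decomposition of $\Gamma$, and order the edges
  according to the first bag that contains their ends.  Let $A$ be a
  prefix and let $B$ be its complement.  The border $\delta(A)$, taken
  in $\Gamma$, lies in one bag, so $|\delta(A)|\leq\pw(\Gamma)+1$.

  Let $W$ be the space spanned by the sets $\partial\{v\}$ with
  $v\in V_\Gamma$.  Each of these sets is the boundary, modulo 2, of a
  face of $\Gamma^*$, so $W\subseteq Z(\Gamma^*)$.  The codimension of
  $W$ in $Z(\Gamma^*)$ is
  \[(|E_\Gamma|-|V_{\Gamma^*}|+1)-(|V_\Gamma|-1)=k_\Sigma.\]
  Let $U=Z_{\Gamma^*}(A)\oplus Z_{\Gamma^*}(B)$.  If
  $v\notin\delta(A)$, then $\partial\{v\}\in U$.  Since all the sets
  $\partial\{v\}$ sum to zero, $W$ is spanned modulo $U$ by at most
  $\pw(\Gamma)$ of them.  Hence
  $\mu_{\Gamma^*}(A)=\dim Z(\Gamma^*)/U\leq\pw(\Gamma)+k_\Sigma$.
\end{proof}

\subsection{Splitting vertices}

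\begin{lemma}\label{lem:split}
  Every simple 2-connected graph $H$ is a minor of a loopless
  2-edge-connected graph of cyclic width at most $\mpw(H)+1$.  If $H$
  is 3-connected, this graph can be chosen 3-edge-connected.
\end{lemma}
\begin{proof}
  Let $e_1,\dots,e_m$ be an order of $E_H$ that attains $\mpw(H)$.  The
  graph $H'$ has a vertex $(v,i)$ for each end $v$ of each $e_i$.  For
  $e_i=uv$, we join $(u,i)$ to $(v,i)$ and call this edge $e_i$ again.
  For each $v$, we join the vertices $(v,i)$ by a path $P_v$, in
  increasing order of $i$.  Contracting these paths gives $H$, and
  identifies $Z(H')$ with $Z(H)$.

  Each $e_i$ lies on a cycle.  An edge of $P_v$ divides the edges at
  $v$ into two non-empty sets.  As $H-v$ is connected, some cycle of
  $H$ uses one edge from each set, and it lifts to a cycle through the
  given edge of $P_v$.  So $H'$ is 2-edge-connected.

  Order the vertices of $H'$ by their second coordinate.  Let $X$
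  consist of those with second coordinate at most $i$, and let
  $A=\{e_1,\dots,e_i\}$.  The cycle spaces of $H'[X]$ and $H'-X$ are
  isomorphic to $Z_H(A)$ and $Z_H(E_H\setminus A)$, so
  $\lambda_{H'}(X)=\mu_H(A)$ by~\eqref{eq:lambda}.  Adding one end of
  $e_{i+1}$ to $X$ does not decrease the dimension of the first space,
  and decreases that of the second by at most one.  Thus
  $\lambda_{H'}\leq\mpw(H)+1$ on all prefixes.

  Suppose now that $H$ is 3-connected.  Each $P_v$ has at least three
  vertices, and its ends have degree 2 in $H'$.  So $H'$ is a
  subdivision of a loopless cubic graph $H''$.  Let $P''_v$ be the path
  formed by the inner vertices of $P_v$.  Contracting the paths $P''_v$
  in $H''$ gives $H$.  Restrict our order to $H''$.  A prefix $X''$ is
  the trace of a prefix $X'$ of $H'$, and every edge of $\partial X''$
  is subdivided into a path that contains an edge of $\partial X'$.
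  Hence $\lambda_{H''}(X'')\leq\lambda_{H'}(X')$.

  It remains to show that $H''$ is 3-edge-connected.  Suppose that a
  non-empty proper subset $Y$ of its vertices has $d(Y)\leq2$.  Let $S$
  be the set of those $v$ for which $P''_v$ contains an edge of
  $\partial Y$, and let $D=\partial Y\cap E_H$.  Then $|S|+|D|\leq2$,
  so $H-S-D$ is connected.  After complementing $Y$ if necessary, all
  the paths $P''_v$ with $v\notin S$ avoid $Y$.  In particular,
  $S\neq\emptyset$.  For $v\in S$, take a maximal subpath of $P''_v$
  inside $Y$.  At least three edges leave it.  As $H$ is simple, at
  most $|S|-1$ of them end in $Y$.  Therefore
  $d(Y)\geq|S|(4-|S|)\geq3$, a contradiction.
\end{proof}

\subsection{Cut-width and cyclic width}

\begin{lemma}\label{lem:count}
  Let $K$ be a 2-edge-connected graph and let $F$ be a non-empty set of
  edges of $K$.
  \begin{enumerate}[i.]
  \item If $K$ is 3-edge-connected and $F=\partial X$ for some $X$,
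    then $|F|\leq3\rho_K(F)-3$.
  \item If $K$ has two vertices $s$ and $t$ such that $d(Y)\geq3$ for
    every non-empty $Y\subseteq V_K\setminus\{s,t\}$, then
    $|F|\leq3\rho_K(F)-1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Contract the edges outside $F$, and let $q$ be the number of vertices
  of the resulting graph.  Then $\rho_K(F)=|F|-q+1$.  In case i, we
  have $q\geq2$ and all degrees are at least 3, so $3q\leq2|F|$.  In
  case ii, if $q\geq2$ then all degrees are at least 2 and all but two
  are at least 3, so $3q\leq2|F|+2$.  This inequality also holds if
  $q=1$, because $F\neq\emptyset$.  Both bounds follow.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:main}
  Every loopless 2-edge-connected graph $H$ with at least two vertices
  satisfies $\cw(H)\leq6\zeta(H)-2$.
\end{lemma}
\begin{proof}
  We use induction on $|V_H|$.  Fix an order $\sigma$ of $V_H$ that
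  attains $\zeta(H)$.  Let $s$ be its first vertex and $t$ its last.
  For $x\in V_H$, let $X_x$ be the prefix of $\sigma$ that ends with
  $x$.

  \medskip\noindent\emph{Links and the core.}  A \emph{link} is a
  maximal set $C\subseteq V_H\setminus\{s,t\}$ with $d(C)=2$.  Distinct
  links $C$ and $C'$ are disjoint and non-adjacent.  Indeed, if they
  meet, then $d(C\cup C')\leq4-d(C\cap C')\leq2$ by submodularity.  If
  they are disjoint and adjacent, then $d(C\cup C')\leq2$ as well.
  Since $H$ is 2-edge-connected, $d(C\cup C')=2$ in both cases, against
  maximality.

  Let $C$ be a link.  Every component of $H[C]$ is left by at least two
  edges, so $H[C]$ is connected.  Call its maximal 2-edge-connected
  subgraphs the \emph{beads} of $C$.  Contracting them gives a tree.
  If this tree has an edge, then each of its leaves is incident with
  $\partial C$, because $H$ has no bridge.  So the beads can be listed
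  as $B_1,\dots,B_r$, and the other edges meeting $C$ as
  $g_0,\dots,g_r$, in such a way that $g_0$ joins a vertex $u\notin C$
  to $B_1$, each $g_i$ with $0<i<r$ joins $B_i$ to $B_{i+1}$, and $g_r$
  joins $B_r$ to a vertex $u'\notin C$.  We choose the direction of
  this chain so that $u'$ does not precede $u$ in $\sigma$.

  The \emph{core} $K$ is obtained from $H$ by replacing each link by an
  edge $uu'$, which is a loop if $u=u'$.  If $Y\subseteq V_K$, then
  adding to $Y$ the links with $u,u'\in Y$ gives a cut of $H$ of size
  $d_K(Y)$.  Hence $K$ is 2-edge-connected.  Moreover, every non-empty
  $Y\subseteq V_K\setminus\{s,t\}$ has $d_K(Y)\geq3$, as otherwise $Y$
  would lie in a link.  So Lemma~\ref{lem:count}.ii applies to $K$.

  The \emph{strand} of an edge $f$ of $K$ is the subgraph of $H$ that
  $f$ stands for.  It consists of $f$ and its ends if $f\in E_H$, and
  of the chain from $u$ to $u'$ otherwise.  The strands are connected
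  and partition $E_H$.

  \medskip\noindent\emph{The new order.}  For a link $C$, let $w(C)$ be
  the maximum of $\lambda_B(X_x\cap V_B)$ over all beads $B$ of $C$ and
  all $x\in V_B$.  Choose a pair $(B,x)$ attaining this maximum, and
  call $x$ the \emph{representative} of $C$.

  Every bead of $C$ has cyclic width at most $w(C)$.  By induction, or
  trivially if it is a single vertex, it has an order whose cuts have
  size at most $6w(C)$.  Reversing this order if necessary, we may
  assume that in $B_i$ the end of $g_{i-1}$ comes no later than the end
  of $g_i$.  We order $C$ by concatenating the orders of
  $B_1,\dots,B_r$.  Finally, we restrict $\sigma$ to the vertices of
  $K$ and the representatives, and we replace each representative by
  the order of its link.  This gives an order $\tau$ of $V_H$.

  \medskip\noindent\emph{The cuts of $\tau$.}  Let $Y$ be a non-empty
  proper prefix of $\tau$.  If the last vertex of $Y$ is in $K$, let
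  $x$ be this vertex and put $w=0$.  Otherwise it lies in a link $C$.
  In that case, let $x$ be the representative of $C$, put $w=w(C)$, and
  let $e$ be the edge of $K$ that replaces $C$.  In both cases, put
  $X=X_x$.  Then $s\in X$ and $t\notin X$.  The sets $X$ and $Y$ agree
  on $V_K$.  A link other than $C$ is contained in $Y$ if its
  representative is in $X$, and is disjoint from $Y$ otherwise.

  Let $F$ be the set of the edges of $K$, other than $e$, whose strand
  contains an edge of $\partial X$.  Call an edge of $K$
  \emph{crossing} if exactly one of its ends is in $X$.  There are at
  least two crossing edges, and each of them is in $F$ or equals $e$.
  In particular, $F\neq\emptyset$.  We count the edges of $\partial Y$
  in the strand of each edge $f$ of $K$.
  \begin{itemize}
  \item If $f\notin F$ and $f\neq e$, then the strand lies on one side
    of $X$, hence on one side of $Y$.  It contributes nothing.
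  \item If $f\in F$, then the strand contributes at most 2, and exactly
    1 if $f$ is crossing.
  \item Let $f=e$.  At most one bead is split by $Y$, and it
    contributes at most $6w$.  List the ends in $C$ of $g_0,\dots,g_r$
    along the chain.  By construction, those in $Y$ form an initial
    segment of this list.  So at most two of the edges $g_i$ are in
    $\partial Y$.  If $e$ is crossing, then $u\in Y$ and $u'\notin Y$,
    and at most one of them is.
  \end{itemize}
  Each of the two crossing edges thus saves one unit.  Whether or not
  $e$ is defined, Lemma~\ref{lem:count}.ii gives
  \begin{equation}\label{eq:cut}
    d(Y)\leq6w+2|F|\leq6\bigl(w+\rho_K(F)\bigr)-2.
  \end{equation}

  \medskip\noindent\emph{Independent cycles.}  We claim that
  $w+\rho_K(F)\leq\lambda_H(X)$.  For each edge $f$ of $K$, let $P_f$
  be the edge set of a path through the strand of $f$ between the ends
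  of $f$, or of a cycle through its end if $f$ is a loop.  For
  $f\in F$, choose an edge $h_f\in\partial X$ in the strand of $f$.  If
  $h_f\notin P_f$, then $h_f$ lies in a bead, and so on a cycle of this
  bead.  We then add this cycle to $P_f$ modulo 2.  Now $h_f\in P_f$
  for all $f\in F$.

  The linear map $Z\mapsto\sum_{f\in Z}P_f$ sends $Z(K)$ into $Z(H)$,
  and for $f\in F$ the image of $Z$ contains $h_f$ exactly when
  $f\in Z$.  So $Z(H)$ has $\rho_K(F)$ elements whose traces on
  $\{h_f\;;\;f\in F\}$ are independent.  If $C$ is defined, then by the
  choice of $x$, some bead $B$ of $C$ has $w$ elements of $Z(B)$ whose
  traces on $\partial X$ are independent.  They contain no $h_f$,
  because $e\notin F$.  Together, the two families have independent
  traces on $\partial X$.  This proves the claim.

  Since $\lambda_H(X)\leq\zeta(H)$, inequality~\eqref{eq:cut} gives
  $d(Y)\leq6\zeta(H)-2$.
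\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
  Deleting loops and parallel edges preserves $\pw$ and does not
  increase $\mpw$, so we may assume that $H$ is simple.  Let $H'$ be
  the graph given by Lemma~\ref{lem:split}.  By Lemma~\ref{lem:main},
  \[\pw(H)\leq\pw(H')\leq\cw(H')\leq6\zeta(H')-2\leq6\mpw(H)+4.\]
  If $H$ is 3-connected, take $H'$ to be 3-edge-connected.  Applying
  Lemma~\ref{lem:count}.i to the prefixes of an order that attains
  $\zeta(H')$, we get $\cw(H')\leq3\zeta(H')-3\leq3\mpw(H)$.
\end{proof}

Theorem~\ref{thm:dual} follows by applying Theorem~\ref{thm:matroid} to
$H=\Gamma^*$ and using Lemma~\ref{lem:dual}.

\section{Examples with no doubly optimal p-tree}
\label{sec:examples}

We fix a surface $\Sigma$ and put $n=k_\Sigma+1$.  Like the Todinca
graphs of~\cite{Maz12}, our examples have three large legs that some
node of every p-tree must separate.  There is a cheapest separator that
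branches only at black vertices, and another that branches only at
white ones.  The first is optimal for $\Gamma$ and the second for
$\Gamma^*$, but no separator is optimal for both.

\subsection{The embeddings}

\begin{lemma}\label{lem:map}
  There is a 2-cell embedding of a cubic graph on $\Sigma$ with exactly
  three faces $A$, $B$ and $C$, such that every vertex is incident with
  all three.
\end{lemma}
\begin{proof}
  On the sphere, take two vertices joined by three edges.  On the
  projective plane, take $K_4$ with three quadrangular faces.  On the
  torus, take $K_{3,3}$ with three hexagonal faces.  Given two such
  embeddings, cut out a small disc around one vertex of each, and glue
  the two boundary circles so that faces with the same name are
  matched.  The faces merge in pairs into three discs, and we get such
  an embedding on the connected sum.  Every surface arises in this way.
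\end{proof}

By Euler's formula, this graph has $2n$ vertices.  Name each edge after
the two faces it separates.  The $AB$-edges, the $AC$-edges and the
$BC$-edges then form three perfect matchings of size $n$, and each face
is bounded by a Hamiltonian cycle.  We build a quadrangulation $\Pi$ of
$\Sigma$ in three steps.
\begin{enumerate}[i.]
\item Thicken each $BC$-edge into a \emph{ladder} of 8 squares, with a
  \emph{$B$-rail} along $B$ and a \emph{$C$-rail} along $C$.  Each
  vertex $v$ becomes an \emph{end rung} $v_Bv_C$, which borders $A$.
  The $AB$-edge at $v$ now ends at $v_B$, and the $AC$-edge at $v_C$.
\item Subdivide each $AB$-edge and each $AC$-edge into a path of length
  8.  The faces $A$, $B$ and $C$ are now bounded by cycles of lengths
  $18n$, $16n$ and $16n$.  Colouring every $v_C$ black and every $v_B$
  white extends to a proper 2-colouring.
\item Fill each of these three faces with a \emph{tube} and a
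  \emph{cap}.  The tube is the Cartesian product of the boundary cycle
  with a path of length $26n$.  It consists of $26n$ concentric
  \emph{rings} of squares, and the squares stacked on one boundary edge
  form the \emph{column} of this edge.  The cap is obtained by joining
  a new vertex to every second vertex of the innermost cycle.
\end{enumerate}
The result $\Pi$ is a bipartite quadrangulation in which every face is
bounded by a cycle.  Let $\Gamma$ and $\Gamma^*$ be the embeddings
formed by its black and its white diagonals.

\subsection{Their tree-widths}

\begin{lemma}\label{lem:tw}
  Both $\Gamma$ and $\Gamma^*$ have tree-width at most $12n-1$.
\end{lemma}
\begin{proof}
  Let $K_0$ be the subgraph of $\Pi$ formed by the $AB$-paths, the
  $AC$-paths, the end rungs and the $C$-rails.  Its black vertices are
  the $2n$ vertices $v_C$, three inner vertices of each $AC$-path,
  three of each $C$-rail, and four of each $AB$-path.  These $12n$
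  vertices form the central bag of our decomposition of $\Gamma$.

  The graph $K_0$ divides the faces of $\Pi$ into three regions: the
  faces in $A$, the faces in $C$, and the faces in $B$ together with
  the ladders.  Each region has at most $18n$ boundary edges.  In each
  region, list the faces $q_1,\dots,q_N$ as follows.  First come the
  ladders, if any, each from one end to the other.  Then come the
  rings, from the outermost to the innermost, each in cyclic order.
  The faces of the cap come last.  Put $S_i=\{q_i,\dots,q_N\}$.

  Removing a ladder square or a cap face does not lengthen the boundary
  of $S_i$, since at least two of its four edges are on that boundary.
  While a ring is removed, the length rises by 2 at the first square,
  stays constant, and falls by 2 at the last square.  So $S_i$ always
  has at most $18n+2$ boundary edges.  Each of them has one black end,
  and each vertex of $\delta(S_i)$ is incident with at least two of
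  them.  Hence $|\delta(S_i)|\leq9n+1$.

  Let the $i$th bag consist of $\delta(S_i)$ and the two black vertices
  of $q_i$.  These bags have size at most $9n+3\leq12n$.  They form a
  path-decomposition of the part of $\Gamma$ in the region, and the
  first bag contains $\delta(S_1)$, which lies in the central bag.
  Attaching the three paths to the central bag gives
  $\tw(\Gamma)\leq12n-1$.

  For $\Gamma^*$, exchange $B$ with $C$ and black with white.
\end{proof}

\subsection{Their p-trees}

\begin{lemma}\label{lem:ptree}
  Every p-tree $T$ of $\Gamma$ satisfies $\tw(T)+\tw(T^*)\geq25n-2$.
\end{lemma}
\begin{proof}
  Choose faces $q_A$, $q_B$ and $q_C$ of $\Pi$, one in each cap.  Let
  $z$ be the node of $T$ that lies on all three paths between the
  corresponding leaves.  It divides the faces of $\Pi$ into parts
  $Q_A\ni q_A$, $Q_B\ni q_B$ and $Q_C\ni q_C$.  Each part, and each
  union of two parts, is $\Pi$-connected.

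  Let $K$ be the subgraph of $\Pi$ formed by the edges that separate
  faces of different parts.  The bag of $z$ in $T$ is the set of black
  vertices of $K$, and its bag in $T^*$ is the set of white vertices of
  $K$.  So it suffices to prove that $|V_K|\geq25n$.

  The complement of $K$ in $\Sigma$ has three components.  Each is a
  connected non-compact surface, and thus has Euler characteristic at
  most 1.  Therefore $2-k_\Sigma\leq|V_K|-|E_K|+3$, that is,
  $|V_K|\geq|E_K|-n$.  It remains to show that $|E_K|\geq26n$.

  Suppose first that, in some tube, every ring meets two parts.  Then
  each of these $26n$ rings has an edge of $K$ between two consecutive
  squares, and we are done.  So we may assume that each tube has a ring
  contained in one part.  Call these rings $R_A$, $R_B$ and $R_C$.  The
  ring $R_A$ separates $q_A$ from $q_B$ and $q_C$.  It cannot lie in
  $Q_B$, since $Q_A\cup Q_C$ is $\Pi$-connected, and likewise it cannot
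  lie in $Q_C$.  Hence $R_A\subseteq Q_A$.  In the same way,
  $R_B\subseteq Q_B$ and $R_C\subseteq Q_C$.

  We now define edge-disjoint trees in the dual of $\Pi$, following
  columns as far as these three rings.
  \begin{itemize}
  \item Each of the $16n$ edges of the $AB$-paths and $AC$-paths has a
    column on both sides.  These give a path from $R_A$ to $R_B$ or
    $R_C$.
  \item Each of the $6n$ ladder squares without an end rung, with the
    columns of its two rail edges, gives a path from $R_B$ to $R_C$.
  \item Each of the $2n$ ladder squares with an end rung, with the
    columns of its two rail edges and of this rung, gives a tree with
    one leaf in each of $R_A$, $R_B$ and $R_C$.
  \end{itemize}
  No column is used twice.  Each path meets two parts, so it crosses an
  edge of $K$.  Each tree of the last kind meets three parts, so it
  crosses at least two.  Hence $|E_K|\geq16n+6n+4n=26n$.
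\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptree}]
  By Lemmata~\ref{lem:tw} and~\ref{lem:ptree}, every p-tree $T$
  satisfies
  \[\tw(T)+\tw(T^*)\geq2(12n-1)+n
  \geq\tw(\Gamma)+\tw(\Gamma^*)+k_\Sigma+1.\]
  By Theorem~\ref{thm:mazoit}, some p-tree has
  $\tw(T)+\tw(T^*)\leq2\tw(\Gamma)+n$.  So $\tw(\Gamma)\geq12n-1$, and
  the same argument applies to $\Gamma^*$.  With Lemma~\ref{lem:tw},
  this gives $\tw(\Gamma)=\tw(\Gamma^*)=12n-1$.
\end{proof}

In these examples, every p-tree that is optimal for $\Gamma$ has
$\tw(T^*)=\tw(\Gamma^*)+k_\Sigma+1$, which is the worst value that
Theorem~\ref{thm:mazoit} allows.

\section{Conclusion and open questions}

Up to a constant factor, the path-width of a 2-connected graph depends
only on its cycle matroid.  As a consequence, path-width is self-dual
on every surface, up to a constant factor and a term linear in the
genus, as soon as the graph and its dual are 2-connected.

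The best factor is not known.  In Theorems~\ref{thm:dual}
and~\ref{thm:matroid}, it lies between 2 and 6 for 2-connected graphs.
For 3-connected graphs it lies between $3/2$ and 3, where the lower
bound comes from the examples of~\cite{FT07}.  Our proof reorders only
the links and keeps the order of the core, which leaves room for
improvement.  Is there a constant $c$ such that $\pw(H)\leq2\mpw(H)+c$
for every 2-connected graph $H$?  By Lemma~\ref{lem:dual}, this would
answer the question of Coudert, Huc and Sereni on all surfaces at once.

\end{document}
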